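\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Decomposing hypergraphs into parts of diameter three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P_k(n,\epsilon,3)$ be the least number of parts of diameter at most $3$ that suffices to partition all but $\epsilon n^k$ edges of any $k$-uniform hypergraph on $n$ vertices, where distances are measured along tight paths. Fox and Sudakov showed that its order of magnitude lies between $\epsilon^{-k}$ and $\epsilon^{2-2^k}$, and conjectured that the lower bound is the truth, as it is for graphs. We disprove this conjecture for every $k\geq 3$. The exponent of $1/\epsilon$ is always at least $k+1/6$, and it exceeds the conjectured value by an amount linear in $k$. In the other direction, we reduce the exponent in the upper bound from $2^k-2$ to $k(k-1)$ if each part may have $k^3$ exceptional vertices, a relaxation for which our lower bound still holds. With no exceptional vertices, we show that at any fixed density the number of parts is at most exponential in a power of $k$. The previous bound was doubly exponential.
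\end{abstract}

\section{Introduction}

A (tight) {\it path} of length $\ell$ in a $k$-uniform hypergraph, or {\it $k$-graph}, is a sequence of $\ell+k-1$ distinct vertices in which any $k$ consecutive vertices form an edge. Two vertices are at {\it distance} at most $d$ if they are equal or are the first and last vertices of a path of length at most $d$. A set of edges has {\it diameter} at most $d$ if any two vertices it covers are at distance at most $d$ in the hypergraph formed by these edges.

After a few edges are discarded, every dense graph or hypergraph splits into a bounded number of parts of small diameter. The following parameter records how many parts are needed.

\begin{definition}
Let $P_k(n,\epsilon,d)$ be the least $\ell$ with the following property. From every $k$-graph on $n$ vertices one can delete at most $\epsilon n^k$ edges and partition the remaining edges into at most $\ell$ sets of diameter at most $d$.
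\end{definition}

Polcyn and Ruci\'nski \cite{PR} bounded $P_2(n,\epsilon,4)$, and Polcyn, R\"odl, Ruci\'nski and Szemer\'edi \cite{PRRS} bounded $P_3(n,\epsilon,12)$, by functions of $\epsilon$ alone. Both proofs use regularity lemmas. Fox and Sudakov \cite{FS} showed that diameter $3$ is enough and is best possible, and that for fixed $k$, small $\epsilon$ and large $n$,
\begin{equation}\label{FSbounds}
c_k\epsilon^{-k}\leq P_k(n,\epsilon,3)\leq C_k\epsilon^{2-2^k}.
\end{equation}
The two exponents agree for graphs. Fox and Sudakov conjectured that $P_k(n,\epsilon,3)=O(\epsilon^{-k})$ for every $k$, and they also asked for any improvement of the upper bound. We know of no later improvement to either side of (\ref{FSbounds}). Our main result is that the conjecture fails in every uniformity $k\geq3$.

\begin{theorem}\label{main}
Let $k\geq 3$ and $\rho<\max\{k+\frac16,\frac{17}{16}k-1\}$. If $\epsilon$ is sufficiently small and $n$ is sufficiently large in terms of $\epsilon$, then $P_k(n,\epsilon,3)\geq\epsilon^{-\rho}$.
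\end{theorem}

The problem is related to Sidorenko's inequality. Let $H^k$ be the $k$-graph consisting of two disjoint edges $v=\{v_1,\ldots,v_k\}$ and $w=\{w_1,\ldots,w_k\}$ together with the $k$ edges obtained from $v$ by replacing one $v_i$ with $w_i$. Fox and Sudakov build a part of diameter $3$ from the vertices which can replace a vertex of a fixed central edge $v$. Their conjecture would follow if random hypergraphs had the fewest copies of $H^k$ at a given density. Sidorenko \cite{Si} observed that such a statement fails for some $k$-partite $k$-graphs, and Conlon, Lee and Sidorenko \cite{CLS} found many more examples, including the Pasch configuration, which is $H^3$ without the edge $v$.

A hypergraph with few copies of $H^k$ need not be a counterexample, since a part of diameter $3$ may join different pairs of vertices by unrelated paths. The main step in our proof is to remove this freedom. We give two operations on hypergraphs which together force every large part of diameter $3$ to have something close to a central edge. We then apply them to two explicit constructions.

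The exponential dependence on $k$ in the exponent of (\ref{FSbounds}) disappears if a few vertices of each part are used only to connect the others. This is close to the notion of weak diameter used for network decompositions \cite{LS}.

\begin{definition}
Define $P_k^*(n,\epsilon)$ in the same way as $P_k(n,\epsilon,3)$, except that each part may have up to $k^3$ exceptional vertices, and only pairs of non-exceptional vertices are required to be at distance at most $3$ in that part.
\end{definition}

Clearly $P_k^*(n,\epsilon)\leq P_k(n,\epsilon,3)$. We prove the lower bound of Theorem \ref{main} for $P_k^*(n,\epsilon)$, and complement it as follows.

\begin{theorem}\label{hubs}
For each fixed $k\geq3$, we have $P_k^*(n,\epsilon)=O(\epsilon^{-k(k-1)})$.
\end{theorem}

Finally, we improve the upper bound for the original problem when $k$ is large. Write $\epsilon=p/k!$, so that $p$ is essentially the density of the discarded edges. For fixed $p$, the argument of \cite{FS} uses a number of parts which is doubly exponential in $k$.

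\begin{theorem}\label{dense}
For all $k\geq3$ and $0<p\leq1$, we have $P_k(n,p/k!,3)\leq 2^{(8k/p)^{52}}$.
\end{theorem}

We prove Theorem \ref{main} in the next section and Theorems \ref{hubs} and \ref{dense} in Section \ref{upper}. The last section contains some remarks and open problems. From now on $k\geq3$, and logarithms are binary.

\section{Proof of Theorem \ref{main}}

We view a $k$-partite $k$-graph as a subset $T$ of a product $X_1\times\cdots\times X_k$, whose factors are regarded as disjoint. The {\it density} of a subset of a product is the fraction of the product it occupies. For a tuple $x$ and $a\in X_i$, let $x^{i\to a}$ be $x$ with its $i$th coordinate replaced by $a$, and put $N_i(x)=\{a\in X_i:x^{i\to a}\in T\}$. An edge $e$ {\it joins} $a\in X_i$ and $b\in X_j$ if $a\in N_i(e)$ and $b\in N_j(e)$.

For $i,j\in[k]$, possibly equal, two edges are in the same {\it $ij$-component} if one can be reached from the other through edges of $T$ by steps which change only coordinate $i$ or only coordinate $j$. The edges of an $ij$-component agree outside $\{i,j\}$. A component {\it covers} the vertices of its edges.

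\begin{lemma}\label{paths}
Let $a\in X_i$ and $b\in X_j$ be non-isolated vertices, not necessarily distinct.\\
(a) If an edge $e$ joins $a$ and $b$, then they are at distance at most $3$ in the subhypergraph induced by $e\cup\{a,b\}$.\\
(b) If $a$ and $b$ are at distance at most $3$, then some $ij$-component covers both.
\end{lemma}

\begin{proof}
(a) This is the observation behind the upper bound in \cite{FS}. Assume $a\neq b$. If $i=j$, list $a$, the vertices of $e$ other than $e_i$, and $b$. Suppose $i\neq j$. If $a=e_i$ or $b=e_j$, then $a$ and $b$ lie in a common edge. Otherwise list $a$, $e_j$, the vertices of $e$ other than $e_i$ and $e_j$, then $e_i$ and $b$.

(b) This is clear if some edge contains both vertices. Two vertices which are $k$ places apart on a path lie in the same class. So a path of length $2$ from $a$ changes coordinate $i$, and a path of length $3$ from $a$ to $b$ changes coordinate $i$ and then coordinate $j$.
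\end{proof}

\subsection{Forcing common components}

The component in Lemma \ref{paths}(b) may depend on $a$ and $b$. Our first operation removes this dependence at a negligible cost in density.

\begin{definition}
A frame in a $k$-partite $k$-graph $B$ is a choice of one $ij$-component $C_{ij}=C_{ji}$ for all $i,j\in[k]$. An edge $w$ fits the frame if $C_{ij}$ covers $w_i$ for all $i,j$. Let $\phi(B)$ be the maximum, over all frames, of the density of the set of edges which fit the frame.
\end{definition}

\begin{lemma}\label{labels}
Fix $k$ and $\delta>0$, and let $L$ be sufficiently large. If $B$ has classes of size at most $L$ and density $\beta>0$, then for all sufficiently large $n$,
$$P_k^*(n,L^{-\delta}\beta)\geq L^{-\delta}\beta/\phi(B).$$
\end{lemma}

The idea is to allow each vertex to use only a small set of components, and to include a copy of the vertex for every such set. The allowed sets in a part of diameter $3$ then intersect pairwise. Large intersecting families are governed by few elements, as Dinur and Friedgut \cite{DF} showed, and these elements will form a frame. Kneser graphs play a related role in the covering results of \cite{FS}. We use the spread approximation argument of Kupavskii and Zakharov \cite{KZ}.

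A random subset $Y$ of a finite set $\Omega$ is {\it $r$-spread} if $\Pr[Z\subseteq Y]\leq r^{-|Z|}$ for all $Z\subseteq\Omega$. We need the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, in the sharp form given by Frankston, Kahn, Narayanan and Park \cite{FKNP}.

\begin{lemma}\label{spread}
There is an absolute constant $K$ such that if $|\Omega|\geq2$ and $Y$ is a $(K\log|\Omega|)$-spread random subset of $\Omega$, then more than half of the subsets of $\Omega$ contain a possible value of $Y$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{labels}]
Let $X_1,\ldots,X_k$ be the classes of $B$. Let $\Omega$ be the disjoint union, over $i\leq j$, of the sets of $ij$-components of $B$, so $2\leq|\Omega|\leq k^2L^k$. Put $t=\lceil2k/\delta\rceil$, $r=\lceil\log^2L\rceil$ and $s=r^{t+1}$.

We define a $k$-partite $k$-graph $G$. A vertex of its $i$th class is a pair $(x,\lambda)$, where $x\in X_i$ and $\lambda$ is a function from $\Omega$ to $[s]$. We call $x$ its {\it projection}. The vertices $(x_1,\lambda_1),\ldots,(x_k,\lambda_k)$ form an edge if $(x_1,\ldots,x_k)\in B$ and, for all $i,j$, the function $\lambda_i$ has value $1$ at the $ij$-component of this edge of $B$. Thus $G$ has density $\beta s^{-k^2}$. Replace the vertices of each class by equally many copies, so that every class has between $n/(2k)$ and $n/k$ vertices. Add isolated vertices outside the classes to make the total $n$.

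\begin{claim}\label{small}
If the vertices covered by $E\subseteq G$ are pairwise at distance at most $3$ in $G$, then the density $\eta$ of $E$ is at most $L^{\delta/2}\phi(B)$.
\end{claim}

Every edge of $B$ fits the frame formed by its own components, so $\phi(B)\geq L^{-k}$. We may therefore assume $\eta\geq L^{-k}$. For a copy $a$ of $(x,\lambda)$, let $\Lambda(a)$ be the set of $C\in\Omega$ which cover $x$ and have $\lambda(C)=1$. For $w\in E$, put
$$Y(w)=\{(i,C):i\in[k],\ C\in\Lambda(w_i)\}.$$
If $w$ is uniform in $E$, then $\Pr[Z\subseteq Y(w)]\leq s^{-|Z|}/\eta$ for each $Z\subseteq[k]\times\Omega$, because this event prescribes $|Z|$ values of the functions $\lambda_i$. Choose $Z$ to maximize $r^{|Z|}\Pr[Z\subseteq Y(w)]$. The maximum is at least $1$, so $r^{t|Z|}\leq1/\eta\leq L^k$. It follows that $|Z|\leq k\log L\leq r/2$, and that
$$E'=\{w\in E:Z\subseteq Y(w)\}$$
has density at least $\eta r^{-|Z|}\geq\eta L^{-\delta/2}$.

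Put $Z_i=\{C:(i,C)\in Z\}$, fix $i,j\in[k]$, and let $w$ be uniform in $E'$. By the choice of $Z$, the random set $\Lambda(w_i)\setminus Z_i$ is $r$-spread. It meets $Z_j$ with probability at most $|Z|/r\leq1/2$. Conditioned on missing $Z_j$, it is therefore $(r/2)$-spread, and $r/2\geq K\log|\Omega|$. The same holds with $i$ and $j$ exchanged. By Lemma \ref{spread}, some subset of $\Omega$ contains a value of the first conditioned set while its complement contains a value of the second. This gives vertices $a$ and $b$ covered by $E'$, in classes $i$ and $j$, such that
$$\Lambda(a)\cap\Lambda(b)=Z_i\cap Z_j.$$
By Lemma \ref{paths}(b), an $ij$-component of $G$ covers $a$ and $b$. It projects into an $ij$-component $C_{ij}$ of $B$, which belongs to $\Lambda(a)\cap\Lambda(b)$ by the definition of $G$. Hence $C_{ij}\in Z_i\cap Z_j$.

Choosing such a component for all $i\leq j$ gives a frame which is fitted by the projection of every edge of $E'$. So $E'$ has density at most $\phi(B)$, proving the claim.

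The edges through $k^3$ exceptional vertices have density at most $2k^4/n$. Thus, for large $n$, any part allowed in the definition of $P_k^*$ has density at most $2L^{\delta/2}\phi(B)$. Since $s=L^{o(1)}$, the hypergraph $G$ has at least $2L^{-\delta}\beta n^k$ edges. The parts must cover at least half of them, so their number is at least
$$\frac{\beta s^{-k^2}}{4L^{\delta/2}\phi(B)}\geq\frac{L^{-\delta}\beta}{\phi(B)},$$
as required.
\end{proof}

\subsection{Forcing a central edge}

The components $C_{ii}$ of a frame confine the $i$th class to a set $N_i(e^i)$, but the edges $e^1,\ldots,e^k$ may be unrelated. Our second operation penalizes disagreement among them.

\begin{definition}
A system in a $k$-partite $k$-graph $A$ is a sequence $\mathbf e=(e^1,\ldots,e^k)$ of edges. Distinct indices $i,j$ are linked if $e^i$ and $e^j$ lie in the same $ij$-component. Let $m(\mathbf e)$ be the number of unlinked pairs $\{i,j\}$, and let $\sigma(\mathbf e)$ be the density of $A\cap\prod_iN_i(e^i)$. For a positive integer $Q$, put
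$$\psi(A,Q)=\max_{\mathbf e}\ \sigma(\mathbf e)Q^{-m(\mathbf e)}.$$
\end{definition}

\begin{lemma}\label{colors}
Fix $k$ and let $M$ be a sufficiently large integer. If $A$ has density $\alpha>0$ and classes of size at most $M$, and $Q\leq M$, then there is a $k$-partite $k$-graph $B$ with classes of size at most $M^{8k^2}$, density at least $\frac12\alpha Q^{1-k}$, and
$$\phi(B)\leq2\,(Q^{1-k})^{k+1}\,\psi(A,Q).$$
\end{lemma}

\begin{proof}
Let $\Gamma_1,\ldots,\Gamma_k$ be the classes of $A$. Put $h=M^{7k^2}$ and $X_i=\Gamma_i\times[h]$. A {\it face} is a set of $k-1$ vertices from different classes $X_i$. Color the faces independently and uniformly with $Q$ colors. A tuple is {\it monochromatic} if its $k$ faces have the same color. Let $B$ consist of the monochromatic tuples which project to edges of $A$.

A {\it condition} on a tuple $w$ is given by an index $i$, a set $g$ of $k-2$ vertices from different classes other than $X_i$, and a color. It requires the face $g\cup\{w_i\}$ to have that color. A {\it list} is a set of at most $2k^2$ conditions whose pairs $(i,g)$ are distinct.

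\begin{claim}\label{count}
Some coloring has the following property. For each $x\in\prod_i\Gamma_i$ and each list of $u$ conditions, the number of monochromatic tuples which project to $x$ and satisfy the list is between $\frac12Q^{1-k-u}h^k$ and $2Q^{1-k-u}h^k$.
\end{claim}

Fix $x$ and the list. At most $2k^3h^{k-1}$ of the $h^k$ tuples above $x$ contain a vertex named in the list. For any other tuple $w$, its own $k$ faces and the $u$ faces $g\cup\{w_i\}$ are all distinct; here we use that $g$ is nonempty, as $k\geq3$. Such a tuple is counted with probability exactly $Q^{1-k-u}$. Let $Y$ be the number of such tuples which are counted.

At most $2k^2h$ faces of the form $g\cup\{w_i\}$ affect $Y$, each by at most $h^{k-1}$. At most $kh^{k-1}$ other faces affect $Y$, each by at most $h$. The squares of these effects sum to at most $3k^2h^{2k-1}$. Put $\zeta=M^{-3k^2}/4\leq Q^{1-k-u}/4$. The bounded differences inequality \cite{McD} gives
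$$\Pr\big[|Y-\E Y|\geq\zeta h^k\big]\leq2\exp\big(-2\zeta^2h/(3k^2)\big)=\exp\big(-\Omega(M^{k^2})\big).$$
There are only $M^{O(1)}$ choices of $x$ and the list, and $4k^3h^{k-1}\leq\zeta h^k$. The claim follows from the union bound.

Fix such a coloring. The empty list gives the bound on the density of $B$. Two edges of $B$ differing in one coordinate share a face, so every component of $B$ has a single color.

Consider a frame $(C_{ij})$ which is fitted by at least one edge. Choose $b^i\in C_{ii}$ and let $e^i$ be its projection. For $i\neq j$, let $f_{ij}$ be the set of vertices of $b^i$ outside $X_i\cup X_j$. Let $g_{ij}=g_{ji}$ be the set of vertices outside $X_i\cup X_j$ of any edge of $C_{ij}$. If $w$ fits the frame, then $w_i\in N_i(b^i)$ for every $i$. So $w$ projects into $A\cap\prod_iN_i(e^i)$, and $f_{ij}\cup\{w_i\}$ has the color of $C_{ii}$. Moreover, $g_{ij}\cup\{w_i\}$ has the color of $C_{ij}$. These conditions are consistent, so they form a list once repetitions are removed.

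The $k(k-1)$ pairs $(i,f_{ij})$ are distinct. Suppose $f_{ij}=g_{ij}$, and let $w$ fit the frame. Then $(b^i)^{i\to w_i}$ is an edge which agrees outside coordinate $j$ with an edge of $C_{ij}$ through $w_i$. Hence $b^i\in C_{ij}$. If also $f_{ji}=g_{ij}$, then $b^j\in C_{ij}$ too, and so $i$ and $j$ are linked in $\mathbf e$. Every unlinked pair therefore adds a further condition, and the list has at least $k(k-1)+m(\mathbf e)$ members. By Claim \ref{count}, the edges which fit the frame have density at most $2\sigma(\mathbf e)Q^{1-k-k(k-1)-m(\mathbf e)}$. This is the required bound.
\end{proof}

In a large random hypergraph of density $\alpha$, we have $\sigma(\mathbf e)\approx\alpha^{k+1}$. The two operations turn any power saving over this value into a counterexample.

\begin{proposition}\label{reduction}
Fix $k$ and $c,\theta>0$. Suppose that for every positive integer $d$ there are a $k$-partite $k$-graph $A$ of density $\alpha$, with classes of size $2^{O(d)}$, and a positive integer $Q=2^{O(d)}$, such that
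$$\beta:=\alpha Q^{1-k}=2^{-(c+o(1))d}\qquad\text{and}\qquad\psi(A,Q)\leq\alpha^{k+1}\beta^{\theta-o(1)}.$$
If $\rho<k+\theta$, then $P_k^*(n,\epsilon)\geq\epsilon^{-\rho}$ whenever $\epsilon$ is sufficiently small and $n$ is sufficiently large in terms of $\epsilon$.
\end{proposition}

\begin{proof}
Lemma \ref{colors} gives $B$ with classes of size $2^{O(d)}$, density at least $\beta/2$, and $\phi(B)\leq\beta^{k+1+\theta-o(1)}$. Apply Lemma \ref{labels} with $L=2^{\Theta(d)}$ and with $\delta$ tending to zero sufficiently slowly. As $P_k^*(n,\epsilon)$ is nonincreasing in $\epsilon$, we obtain $\epsilon_d=\beta^{1+o(1)}$ such that $P_k^*(n,\epsilon)\geq\beta^{-k-\theta+o(1)}$ for all $\epsilon\leq\epsilon_d$ and all large $n$. Given a small $\epsilon$, take the largest $d$ with $\epsilon_d\geq\epsilon$. Then $\beta=\epsilon^{1+o(1)}$, and the result follows.
\end{proof}

\subsection{A construction from Hermitian forms}

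Our first construction works for every $k\geq3$. It rests on the fact that a nondegenerate Hermitian form in three variables does not vanish on a plane. Hermitian geometry is a known way to avoid Pasch configurations: O'Nan \cite{ON} showed that the Hermitian unital has none, a fact used by Mattheus and Verstraete \cite{MV} in Ramsey theory.

Let $q$ be a prime power and $\F=\F_{q^2}$. Write $\bar z=z^q$, and let $*$ denote the conjugate transpose. Choose $\omega\in\F$ with $\omega+\bar\omega\neq0$ and put
$$J=\begin{pmatrix}0&\omega&1\\ \bar\omega&0&1\\ 1&1&0\end{pmatrix}.$$
This matrix is Hermitian, has zero diagonal, and has determinant $\omega+\bar\omega\neq0$.

\begin{lemma}\label{gram}
For each $2\times2$ matrix $D$, at most $6q^8$ matrices $Y\in\F^{2\times3}$ satisfy $YJY^*=D$. If $D=0$, then at most $6q^7$ do.
\end{lemma}

\begin{proof}
For row vectors, write $\langle y,z\rangle=yJz^*$. Suppose $\langle z,z\rangle=0$ for all $z$ in a subspace $V$. For $y,z\in V$, expanding $\langle\lambda y+z,\lambda y+z\rangle$ shows that $\lambda\langle y,z\rangle+\overline{\lambda\langle y,z\rangle}=0$ for all $\lambda\in\F$. So $\langle y,z\rangle=0$. Thus $V\subseteq V^\perp$ and $\dim V\leq1$.

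An affine subspace of dimension $r\geq2$ therefore has a direction $z$ with $\langle z,z\rangle\neq0$. On a line in this direction, $\langle y+\lambda z,y+\lambda z\rangle$ is a polynomial in $\lambda$ of degree $q+1$. So $\langle y,y\rangle$ takes each value at most $(q+1)q^{2r-2}\leq2q^{2r-1}$ times on the affine subspace.

The equation $YJY^*=D$ prescribes the inner products of the rows $y,z$ of $Y$. There are at most $2q^5$ solutions with $y=0$. There are at most $2q^5$ choices of $y\neq0$, and each confines $z$ to an affine plane, leaving at most $2q^3$ choices. If $D=0$, then the form vanishes on the span of $y$ and $z$, so $z$ is one of the $q^2$ multiples of $y$.
\end{proof}

\begin{lemma}\label{hermitian}
The hypothesis of Proposition \ref{reduction} holds with $\theta=\frac{k-2}{5k-9}$.
\end{lemma}

\begin{proof}
Let $q$ be the $d$th power of a fixed prime divisor of $k-1$. Each class consists of the $q^8$ pairs $(u,S)$, where $u\in\F^2$ is a column vector and $S$ is a Hermitian $2\times2$ matrix. For a tuple $x$ with $x_i=(u_i,S_i)$, let $U=U(x)$ be the matrix with columns $u_1,u_2,u_3$, and put
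$$\Phi(x)=UJU^*+S_1+\cdots+S_k.$$
Let $A=\{x:\Phi(x)=0\}$, which has density $\alpha=q^{-4}$, and let $Q=\lceil q^{1/(k-2)}\rceil$.

Take any system $\mathbf e$. Since $J$ has zero diagonal, $N_i(e^i)$ is given by an equation
$$S_i=R_i-u_iz_i^*-z_iu_i^*,$$
where the matrix $R_i$ and the vector $z_i$ depend only on $e^i$, and $z_i=0$ for $i>3$. So a tuple $w\in\prod_iN_i(e^i)$ is determined by its vectors $u_1,\ldots,u_k$. If $Z$ has columns $z_1,z_2,z_3$, then for such a tuple
$$\Phi(w)=UJU^*-UZ^*-ZU^*+\sum_iR_i=(U-ZJ^{-1})J(U-ZJ^{-1})^*-D,$$
with $D$ independent of $w$. By Lemma \ref{gram},
$$\sigma(\mathbf e)\leq q^{-8k}\cdot q^{4(k-3)}\cdot6q^8=6\alpha^{k+1}.$$
If $m(\mathbf e)\geq k-2$, it follows that $\sigma(\mathbf e)Q^{-m(\mathbf e)}\leq6\alpha^{k+1}/q$.

Suppose now that $m(\mathbf e)<k-2$. For each $l$, the $k-1$ edges $e^i$ with $i\neq l$ have the same $l$th coordinate $v_l$. Otherwise at least $k-2$ pairs of them would disagree there, and all those pairs would be unlinked. Thus $N_i(e^i)=N_i(v)$ for a single tuple $v$. For any $w$, put $Y=U(w)-U(v)$. Expanding around $v$, and again using the zero diagonal of $J$, gives
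$$\Phi(w)-\Phi(v)-\sum_{i=1}^k\big(\Phi(v^{i\to w_i})-\Phi(v)\big)=YJY^*.$$
The coefficient of $\Phi(v)$ is $k-1$, which is zero in $\F$. So $YJY^*=0$ for every $w\in A\cap\prod_iN_i(v)$, whether or not $v$ is an edge. The second part of Lemma \ref{gram} now gives $\sigma(\mathbf e)\leq6\alpha^{k+1}/q$.

We have shown that $\psi(A,Q)\leq6\alpha^{k+1}/q$. Finally, $\beta=\Theta(q^{-4-(k-1)/(k-2)})=\Theta(q^{-1/\theta})$.
\end{proof}

\subsection{A construction for large uniformity}

To gain a linear amount in the exponent, we obtain a separate saving from each of $\lfloor k/2\rfloor$ pairs of classes, while the density pays for only one equation.

Define $\chi:\Z_6\to\Z_3$ by letting it take the values $0,1,2$ on $\{0,3\}$, $\{1,2\}$, $\{4,5\}$, respectively. If $\chi(s)=\chi(s')=\chi(s'')$, then
\begin{equation}\label{drift}
\chi(s'+s''-s)=0\quad\text{if and only if}\quad\chi(s)=0\ \text{ or }\ s\notin\{s',s''\}.
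\end{equation}
Indeed, $\{0,3\}$ is a subgroup, and it contains $2+2-1$, $1+1-2$, $5+5-4$ and $4+4-5$. In all remaining cases $s'+s''-s$ equals $s'$ or $s''$.

\begin{lemma}\label{cyclic}
Let $k\geq19$ and $\gamma=\frac23\log_3\frac43=0.1745\ldots$. The hypothesis of Proposition \ref{reduction} holds with
$$\theta=\frac{\gamma\lfloor k/2\rfloor-1}{1+2\gamma(k-1)/(k-2)}.$$
\end{lemma}

\begin{proof}
Each class is a copy of $\Z_6^{3d}$, and we apply $\chi$ entrywise. A vector is {\it balanced} if exactly $d$ of its entries lie in $\{0,3\}$. This is the most likely number, so a random vector is balanced with probability at least $1/(3d+1)$. Put $r=\lfloor k/2\rfloor$ and call $\{1,2\},\ldots,\{2r-1,2r\}$ the {\it blocks}. Let
$$\Psi(x)=\sum_{l=1}^r\chi(x_{2l-1}+x_{2l}),$$
with the extra term $\chi(x_k)$ if $k$ is odd. Among the tuples $x$ for which all $r$ sums $x_{2l-1}+x_{2l}$ are balanced, let $A$ consist of those with a fixed most common value of $\Psi$. Its density satisfies $\alpha\geq27^{-d}(3d+1)^{-r}$. Every set $N_i(x)$ lies in a translate of a fiber of $\chi$, so it has density at most $27^{-d}$. In particular, $\alpha=27^{-(1+o(1))d}$.

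Take a system $\mathbf e$. Call a block $\{i,i'\}$ {\it good} if some $j$ outside it is linked to both $i$ and $i'$. Consider such a block, and put $v=e^j$. On an $ij$-component, $x_{i'}$ is constant. So is $\chi(x_i+x_{i'})$, since changing $x_j$ does not affect it and changing $x_i$ must preserve $\Psi$. The same holds with $i$ and $i'$ exchanged. Therefore, if $w_i\in N_i(e^i)$ and $w_{i'}\in N_{i'}(e^{i'})$, then the vectors
$$s=v_i+v_{i'},\qquad s'=w_i+v_{i'},\qquad s''=v_i+w_{i'}$$
have the same image under $\chi$. The vector $s$ is balanced. If $w\in A$, then so is $w_i+w_{i'}=s'+s''-s$. By (\ref{drift}), in each of the $2d$ entries where $\chi(s)\neq0$, at least one of $s'$ and $s''$ must agree with $s$. This leaves at most $4^d3^{2d}$ choices for $(w_i,w_{i'})$. They form a fraction $27^{-2d}\lambda^{-1}$ of all pairs, where $\lambda=(4/3)^{2d}=27^{\gamma d}$.

If $b$ blocks are not good, then multiplying over the blocks gives $\sigma(\mathbf e)\leq27^{-kd}\lambda^{b-r}$. Each of these $b$ blocks meets at least $k-2$ unlinked pairs, and a pair meets at most two blocks. So $m(\mathbf e)\geq b(k-2)/2$. Taking $Q=\lceil\lambda^{2/(k-2)}\rceil$, we obtain
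$$\psi(A,Q)\leq27^{-kd}\lambda^{-r}=\alpha^{k+1}27^{-(\gamma r-1+o(1))d}.$$
As $\beta=27^{-(1+2\gamma(k-1)/(k-2)+o(1))d}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Lemma \ref{hermitian} we have $\theta\geq1/6$ for all $k\geq3$, and $1/6>k/16-1$ for $k\leq18$. For $k\geq19$, Lemma \ref{cyclic} gives
$$\theta\geq\frac{0.087(k-1)-1}{1.38}>\frac k{16}-1.$$
By Proposition \ref{reduction}, the stated bound holds for $P_k^*(n,\epsilon)$, and hence for $P_k(n,\epsilon,3)$.
\end{proof}

\section{Decomposing hypergraphs into few parts}\label{upper}

As in \cite{FS}, we obtain decompositions by repeatedly removing a large part. By taking a random equipartition of the vertices, a $k$-graph with $n\geq k$ vertices and at least $p\binom nk$ edges has a $k$-partite subhypergraph of density at least $p$ whose classes have size at least $n/(2k)$. So it is enough to find large parts in $k$-partite $k$-graphs.

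\subsection{Parts with few exceptional vertices}

Instead of one central edge, we use a separate set of $k-1$ connecting vertices for each pair of classes. We choose these sets conditionally independently, as in the entropy approach to Sidorenko's inequality \cite{Sz}.

\begin{lemma}\label{hubpart}
If $T\subseteq X_1\times\cdots\times X_k$ has density $p>0$, then it has a subhypergraph of density at least $p^{k(k-1)+1}$ in which all but at most $k^3$ vertices are pairwise at distance at most $3$.
\end{lemma}

\begin{proof}
Fix a tournament on $[k]$ in which every index has an outgoing arc. Let $W$ be a uniformly random edge. For each arc $ij$, independently given $W$, choose a uniformly random edge $W'$ agreeing with $W$ in coordinates $i$ and $j$. Then choose a uniformly random edge $W''$ agreeing with $W'$ outside coordinate $j$. Let $F_{ij}$ be $W''$ with its $i$th coordinate removed, and let $F$ be the collection of all the $F_{ij}$.

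Write $H$ for entropy. For each $I\subseteq[k]$,
$$H(W_I\mid W_{[k]\setminus I})\geq H(W)-\sum_{l\notin I}\log|X_l|=\sum_{l\in I}\log|X_l|+\log p.$$
Both $W'$ and $W''$ are uniform on $T$. Applying this inequality to each of the two sampling steps gives
$$H(F_{ij}\mid W)\geq\sum_{l\neq i}\log|X_l|+2\log p\geq H(F_{ij})+2\log p.$$
By conditional independence and subadditivity,
$$H(W\mid F)=H(W)+H(F\mid W)-H(F)\geq\log|T|+k(k-1)\log p.$$
So we can fix a value of $F$ for which $W$ has at least $p^{k(k-1)}|T|$ possible values. Let $A_i$ be the set of possible values of $W_i$. Take the subhypergraph induced by the sets $A_i$ and the at most $k^3$ vertices appearing in $F$. It has the required density.

Let $ij$ be an arc. Then $F_{ij}$ forms an edge with every $a\in A_i$, so any one of these edges joins any two vertices of $A_i$. For $b\in A_j$, consider an outcome with the fixed value of $F$ and with $W_j=b$. Let $W'$ and $W''$ be the edges chosen for this arc. Then $W''$ lies in our subhypergraph, $(W'')^{j\to b}=W'$ is an edge, and $A_i\subseteq N_i(W'')$. So $W''$ joins $b$ to every vertex of $A_i$. Lemma \ref{paths}(a) completes the proof.
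\end{proof}

\begin{proof}[Proof of Theorem \ref{hubs}]
Remove parts given by Lemma \ref{hubpart} until at most $\epsilon n^k$ edges remain. While the number of remaining edges is between $2^j\epsilon n^k$ and $2^{j+1}\epsilon n^k$, each part has at least $(2^j\epsilon)^{k(k-1)+1}(n/2k)^k$ edges. Hence $O((2^j\epsilon)^{-k(k-1)})$ parts are removed in this range. Summing over $j\geq0$ proves the theorem.
\end{proof}

\subsection{Parts with no exceptional vertices}

To avoid exceptional vertices, the connecting vertices must themselves be close to all others. We arrange this by sampling them from a weakly regular box, found by an energy increment in the manner of \cite{DLR,FK}.

\begin{lemma}\label{densepart}
Let $T\subseteq X_1\times\cdots\times X_k$ have density at least $p>0$, and put $\zeta=p/(8k)$. Then $T$ has a subhypergraph of diameter at most $3$ and density at least $2^{-2\zeta^{-51}}$.
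\end{lemma}

\begin{proof}
Put $\xi=\zeta^{17}$. A {\it box} is a nonempty product $A=A_1\times\cdots\times A_k$ with $A_i\subseteq X_i$. For $x\in A$, let $d_i(x)=|N_i(x)\cap A_i|/|A_i|$. Call $A$ {\it regular} if
\begin{equation}\label{regular}
\E_{x\in A}\Big||N_i(x)\cap S|-d_i(x)|S|\Big|\leq\xi|A_i|\qquad\text{for all $i$ and all $S\subseteq A_i$.}
\end{equation}
The {\it energy} of a partition of $\prod_iX_i$ into boxes is $\sum_i\E_xd_i(x)^2\leq k$, where $d_i(x)$ is computed in the box containing $x$. Now $d_i$ is the conditional expectation of the indicator of $T$ given the box and the coordinates other than $i$. So a refinement which changes $d_i$ to $d_i'$ increases the $i$th term by $\E(d_i'-d_i)^2$. If (\ref{regular}) fails for $i$ and $S$, then splitting $A_i$ into $S$ and its complement gives $\E_{x\in A}|d_i'(x)-d_i(x)|>\xi$.

Start with a single box. As long as the irregular boxes have total density at least $p/4$, split each of them in this way. Each round increases the energy by at least $p\xi^2/4$, so there are at most $\xi^{-3}$ rounds, and we end with at most $2^{\xi^{-3}}$ boxes. The irregular boxes, together with those of density less than $\frac p42^{-\xi^{-3}}$, have total density less than $p/2$. Hence there is a regular box $A$ of density at least $\frac p42^{-\xi^{-3}}$ with $|T\cap A|\geq p|A|/2$.

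Starting from $T\cap A$, repeat the following two deletions for as long as possible. Delete all edges through a vertex of $A_j$ if there are fewer than $\zeta|A|/|A_j|$ of them. Delete all edges with given coordinates outside $j$ if there are fewer than $\zeta|A_j|$ of them. At most $2k\zeta|A|=p|A|/4$ edges are deleted, so the remaining set $T'$ has size at least $\zeta|A|$. For a vertex $b\in A_j$ covered by $T'$, the set $F_b=\{e\in T':b\in N_j(e)\}$ has size at least $\zeta^2|A|$. Also, $d_i(e)\geq\zeta$ for all $e\in T'$ and all $i$.

Call a pair of vertices {\it poor} if fewer than $\zeta^3|A|/2$ edges of $T'$ join it. For $b$ as above, the pair $(b,b)$ is not poor. Let $S$ be the set of $a\in A_i$ for which $(a,b)$ is poor. Then (\ref{regular}) gives
$$\xi|A_i||A|\geq\sum_{e\in F_b}\big(d_i(e)|S|-|N_i(e)\cap S|\big)\geq\tfrac12\zeta^3|A||S|,$$
so $|S|\leq2\zeta^{14}|A_i|$.

Let $M=\lceil\zeta^{-5}\rceil$, and choose $e^0,e^1,\ldots,e^M$ independently and uniformly from $T'$. Call the choice {\it successful} if every two vertices of these edges, equal or not, are joined by one of $e^1,\ldots,e^M$. There are $k^2(M+1)^2\leq\zeta^{-12}/16$ ordered pairs of positions in the chosen edges. The vertices in two distinct positions have a joint distribution which is at most $\zeta^{-2}$ times the uniform distribution on the relevant $A_i\times A_j$. They therefore form a poor pair with probability at most $2\zeta^{12}$. At least $M-2$ of $e^1,\ldots,e^M$ are independent of a given pair. If the pair is not poor, then the probability that none of them joins it is at most
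$$(1-\zeta^3/2)^{M-2}\leq\exp(-\zeta^{-2}/3)\leq\zeta^{12},$$
where we use $\zeta\leq1/24$. So the choice is successful with probability at least $1/2$.

Fix $e^1,\ldots,e^M$ so that at least half of the edges $w\in T'$ give a successful choice as $e^0$. Classify these edges $w$ by the set $\{(i,l):w_i\in N_i(e^l)\}\subseteq[k]\times[M]$, and let $E$ be a largest class. Whether $e^l$ joins a pair is unchanged when a vertex of an edge of $E$ is replaced by the corresponding vertex of one fixed edge of $E$. Thus any two vertices covered by $E\cup\{e^1,\ldots,e^M\}$ are joined by some $e^l$. By Lemma \ref{paths}(a), these vertices induce a subhypergraph of diameter at most $3$. Its density is at least
$$\frac p42^{-\xi^{-3}}\cdot\frac\zeta2\cdot2^{-kM}\geq2^{-2\zeta^{-51}},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
While more than $pn^k/k!$ edges remain, Lemma \ref{densepart} provides a part of diameter at most $3$ with at least $2^{-2\zeta^{-51}}(n/2k)^k$ edges. The number of parts removed is at most $(2k)^k2^{2\zeta^{-51}}\leq2^{\zeta^{-52}}$.
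\end{proof}

\section{Concluding remarks}

We have settled the conjecture, but we have not determined the correct exponent. For $k=3$ it lies between $19/6$ and $6$. For large $k$, the exponent of $P_k^*(n,\epsilon)$ lies between $17k/16-1$ and $k(k-1)$. For $P_k(n,\epsilon,3)$, with $k$ fixed and $\epsilon\to0$, the best upper bound on the exponent is still $2^k-2$. Theorems \ref{hubs} and \ref{dense} suggest that this exponent is also polynomial in $k$, and it would be very interesting to prove this.

Fox and Sudakov asked how many copies of $H^k$ a dense hypergraph must contain. In the hypergraph of Lemma \ref{hermitian}, which has density $\alpha$, the class-preserving homomorphisms from $H^k$ have density at most $6\alpha^{k+9/4}$, compared with $\alpha^{k+2}$ in a random hypergraph. A lower bound of the form $\alpha^{O(k)}$, valid in all hypergraphs, would show that the exponent in Theorem \ref{main} is correct up to a constant factor.

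In the construction of Lemma \ref{labels}, the number of vertices is exponential in a power of $1/\epsilon$. We do not know whether the conjectured bound also fails when $n$ is polynomial in $1/\epsilon$.

\end{document}
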